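\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Ordered random walks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eichelsbacher and K\"onig on $k$ independent random walks conditioned to stay in strict order. It covers the positive regular function, the tails of the exit time, the conditional limit theorems and the convergence towards Dyson's Brownian motions. We assume only a finite moment of some order $\mu>2$ with $\mu\geq k-1$. The regular function is obtained from two linear inequalities that compare time $2n$ with time $n$. The asymptotics then follow from the ordinary central limit theorem, applied to antisymmetric test functions. No local limit theorem, strong approximation, large deviation bound or Green function estimate is used.
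\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Dyson's Brownian motions and their discrete versions.}

Dyson \cite{Dy62} introduced the eigenvalue process of Hermitian Brownian motion in 1962. It can be viewed as a standard Brownian motion $B$ in $\R^k$ that is prevented from leaving the \emph{Weyl chamber}
$$
W=\{x\in\R^k\colon x_1<\dots<x_k\}.
$$
To make this precise, let $T$ be the exit time of $B$ from $W$ and let
$$
\Delta(x)=\prod_{1\leq i<j\leq k}(x_j-x_i)=\det\big[(x_j^{i-1})_{i,j=1,\dots,k}\big]
$$
be the \emph{Vandermonde determinant}. If $B$ starts at $x\in W$, then $\Delta(B)$ is a martingale that vanishes at time $T$. Hence $\one_{\{T>t\}}\Delta(B(t))/\Delta(x)$ has mean one. The process whose law up to each time $t$ has this density with respect to the law of $B$ is called \emph{Dyson's Brownian motions} started at $x$.

The same recipe works for random walks that cannot jump over each other \cite{KOR02}. For general steps, $\Delta$ need not vanish at the exit point and has to be corrected. Eichelsbacher and K\"onig \cite{EK08} found the correction and proved the limit theorems recalled below. They used an expansion in the local central limit theorem and assumed a moment of high order.

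Denisov and Wachtel \cite{DW10} removed the local assumption and showed that $k-1$ moments suffice for $k\geq4$, and $2+\varepsilon$ moments for $k=3$. Their proof waits until all the gaps exceed $n^{1/2-\varepsilon}$, controls big jumps by Fuk--Nagaev inequalities, iterates over the scales $n,n^{1-\varepsilon},\dots$, and then uses a strong coupling with Brownian motion. General cones were treated in \cite{DW15,DW19}. A second approach \cite{DW21} builds a superharmonic function from estimates for the Green function of the cone. In \cite{DZ23} it is combined with the functional central limit theorem and large deviation bounds for martingales, which replace the coupling. Denisov, FitzGerald and Zhang \cite{DFZ25} adapted it to Weyl chambers. For special step distributions an explicit superharmonic function is available \cite{DFW24}.

The purpose of this paper is to prove the whole theorem of \cite{EK08}, under the moment condition of \cite{DW10}, without any of these tools.

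\subsection{The theorem on ordered random walks.}

Fix $k\geq2$ and put $p=\frac k2(k-1)$, the degree of $\Delta$. Let $X=(X_1,\dots,X_k)$ consist of $k$ independent random walks on $\R$ with a common step distribution, started at $x$ under $\P_x$. We write $Y(n)=X(n)-X(n-1)$ and $S(n)=X(n)-X(0)$, and $(\Fcal_n)_n$ for the natural filtration. The order is first violated at time
$$
\tau=\inf\{n\in\N_0\colon X(n)\notin W\}.
$$
The following two assumptions are in force throughout.

\medskip
\noindent{\bf Centering Assumption.} {\it $\E[Y_1(1)]=0$ and $\E[Y_1(1)^2]=1$.}

\medskip
\noindent{\bf Moment Assumption.} {\it $\E[|Y_1(1)|^\mu]<\infty$ for some $\mu>2$ with $\mu\geq k-1$.}
\medskip

The function introduced in \cite{EK08} is
\begin{equation}\label{Vdef}
V(x)=\Delta(x)-\E_x[\Delta(X(\tau))].
\end{equation}
It vanishes outside $W$. We study it on all of $W$, so the lattice case needs no separate treatment. We call $V$ \emph{regular} if $\E_x[V(X(1));\tau>1]=V(x)$ for $x\in W$. If $V$ is regular and positive on $W$, its \emph{Doob transform} $\widehat\P_x$ is the law whose density on $\Fcal_n$ with respect to $\P_x$ is $\one_{\{\tau>n\}}V(X(n))/V(x)$. Finally, put
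$$
\varphi(y)=(2\pi)^{-k/2}{\rm e}^{-|y|^2/2},\qquad c_k=\prod_{l=0}^{k-1}\frac1{l!}.
$$

\begin{theorem}\label{main}
Under the Centering and Moment Assumptions, the following hold for every $x\in W$.
\begin{enumerate}
\item[(i)] Under $\P_x$, the time $\tau$ is almost surely finite and $\Delta(X(\tau))$ is integrable.
\item[(ii)] $V$ is positive and regular on $W$, and $V(X(n))$ is $\P_x$-integrable for every $n$.
\item[(iii)] As $m\to\infty$, $\P_x(\,\cdot\mid\tau>m)$ converges to $\widehat\P_x$, in total variation on each $\Fcal_n$.
\item[(iv)] The law of $n^{-1/2}X(n)$ under $\P_x(\,\cdot\mid\tau>n)$ converges weakly to the law on $W$ with density proportional to $\Delta\varphi$, and
$$
\lim_{n\to\infty}n^{p/2}\,\P_x(\tau>n)=KV(x),\qquad K=c_k\int_W\Delta(y)\varphi(y)\,\dd y.
$$
\item[(v)] $n^{-p/2}V(\sqrt n\,y)\to\Delta(y)$ as $n\to\infty$, uniformly for $y$ in bounded subsets of $W$.
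\item[(vi)] The law of $n^{-1/2}X(n)$ under $\widehat\P_x$ converges weakly to the Hermite ensemble, that is, the law on $W$ with density $c_k\Delta^2\varphi$. Under $\widehat\P_{\sqrt n\,x}$, the process $(n^{-1/2}X(\lfloor nt\rfloor))_{t\geq0}$ converges weakly in the Skorokhod space to Dyson's Brownian motions started at $x$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{EK08}, with $\mu_k=\max\{3,k-1\}$ and without the Regularity Assumption made there. For $k\leq3$, the construction of $V$ and the tail asymptotics are known under the slightly weaker condition $\E[Y_1(1)^2\log(1+|Y_1(1)|)]<\infty$, see \cite{DFZ25}. We do not recover that refinement.

Part (i) is proved in Proposition~\ref{prop-int}, parts (ii) and (v) in Lemma~\ref{lem-V}, part (iv) in Proposition~\ref{prop-limit}, part (iii) in Lemma~\ref{lem-cond} and part (vi) in Lemma~\ref{lem-Dyson}.

Several ingredients are borrowed. From \cite{EK08} come the decomposition at time $\tau$, the bound of the overshoot by the last step, and the idea of estimating the tails of $\tau$ and the size of $\Delta(X(\tau))$ in terms of each other. From \cite{DW10} come the weight \eqref{weight}, a precursor of Lemma~\ref{lem-scale}(b) for starting points with large gaps, and the passage to large gaps in the proof of positivity. Splitting the path at time $n/2$ to obtain anti-concentration is a standard device, used for instance in \cite{DW15}. The simplification lies in the contraction \eqref{rec-b} and in the use of smooth antisymmetric test functions in place of densities or a coupling.

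We rely only on textbook results: the central limit theorem, the theorems of Donsker and Skorokhod (needed only for the last assertion of (vi)), and the bound
\begin{equation}\label{MZ}
\big\|\max_{m\leq n}|S_1(m)|\big\|_\mu\leq C\sqrt n,
\end{equation}
which follows from the Doob and Marcinkiewicz--Zygmund inequalities. Here and below, $C$ is a constant that depends only on $k$, $\mu$ and the step distribution, and may change from line to line. We use Scheff\'e's lemma in the following form. If $L_n,L\geq0$ have mean one and $\liminf_nL_n\geq L$ almost surely, then $\E|L_n-L|=2\E[(L-L_n)^+]\to0$.

Section~\ref{sec-anti} contains a calculus formula for antisymmetric functions. Section~\ref{sec-exist} shows that $V$ is well defined, and Section~\ref{sec-prop} derives the remaining assertions.

\section{A mean value formula for antisymmetric functions}\label{sec-anti}

A function $G\colon\R^k\to\R$ is \emph{antisymmetric} if $G(y_\sigma)=\sign(\sigma)G(y)$ for every permutation $\sigma$, where $y_\sigma=(y_{\sigma(1)},\dots,y_{\sigma(k)})$. Consider the differential operator of order $p$
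$$
D=\partial_2\,\partial_3^2\cdots\partial_k^{k-1}.
$$
The only monomial of $\Delta$ that it does not annihilate is $y_2y_3^2\cdots y_k^{k-1}$, so $D\Delta=1/c_k$.

The next formula is a close relative of the Hermite--Genocchi formula for divided differences and of the formula for the volume of the Gelfand--Tsetlin polytope (see \cite{Ba01} for the latter). We claim no novelty for it.

\begin{prop}[Mean value formula]\label{prop-mean}
For each $z\in\R^k$ there is a compactly supported probability measure $\rho_z$ on $\R^k$ such that every smooth antisymmetric $G$ satisfies
\begin{equation}\label{mean}
G(z)=c_k\Delta(z)\int DG\,\dd\rho_z.
\end{equation}
If all derivatives of $G$ grow at most polynomially, then also
\begin{equation}\label{Gauss}
\int_{\R^k}DG(y)\,\varphi(y)\,\dd y=\int_WG(y)\Delta(y)\varphi(y)\,\dd y.
\end{equation}
In particular, $c_k\int_W\Delta^2\varphi\,\dd y=1$.
\end{prop}

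\begin{proof}
By antisymmetry it suffices to prove \eqref{mean} for $z\in W$. We have
$$
G(z)=\int_{z_1}^{z_2}\dd w_2\cdots\int_{z_{k-1}}^{z_k}\dd w_k\;(\partial_2\cdots\partial_kG)(z_1,w_2,\dots,w_k).
$$
Indeed, the right side is a sum of terms $\pm G(z_1,w_2,\dots,w_k)$ with $w_l\in\{z_{l-1},z_l\}$, and every term except $G(z)$ has two equal arguments. The integrand is antisymmetric in the ordered variables $w_2<\dots<w_k$. We may therefore repeat the step in these variables, which applies $\partial_3\cdots\partial_k$, and so on. After $k-1$ steps we have written $G(z)$ as the integral of $DG$ against a finite positive measure that has compact support and does not depend on $G$. Taking $G=\Delta$ shows that its mass is $c_k\Delta(z)$. Normalising gives \eqref{mean}.

Let $H_l$ be the monic Hermite polynomial of degree $l$. Integration by parts turns the left side of \eqref{Gauss} into $\int_{\R^k}G(y)\prod_iH_{i-1}(y_i)\varphi(y)\,\dd y$. Splitting $\R^k$ into the $k!$ permuted copies of $W$ gives $\int_WG(y)\det[H_{i-1}(y_j)]\varphi(y)\,\dd y$. By row operations, this determinant is $\Delta(y)$. The last assertion is the case $G=\Delta$.
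\end{proof}

\section{Existence of $V$}\label{sec-exist}

\subsection{The strategy.}

The process $\Delta(X(n))$ is a martingale \cite{KOR02}. Indeed, the columns of the determinant are independent, and $t\mapsto\E[(t+Y_1(1))^{i-1}]$ is a monic polynomial of degree $i-1$, so $\E_x[\Delta(X(1))]=\Delta(x)$. Optional stopping gives
\begin{equation}\label{Vn}
V_n(x):=\E_x[\Delta(X(n));\tau>n]=\Delta(x)-\E_x[\Delta(X(\tau));\tau\leq n].
\end{equation}
We compare $\Delta$ with the larger weight
\begin{equation}\label{weight}
\Delta_n(y)=\prod_{i<j}\big(\sqrt n+|y_j-y_i|\big),
\end{equation}
which does not vanish on $\partial W$. Write $d(y)=\min_{i<j}|y_j-y_i|$. Clearly $\Delta_n\geq\max\{n^{p/2},|\Delta|\}$ and $\Delta_{mn}\leq m^{p/2}\Delta_n$ for $m\in\N$. Moreover, for $\delta>0$,
\begin{equation}\label{bulk}
\Delta_n(y)\leq(1+1/\delta)^p\,\Delta(y)\qquad\text{if $y\in W$ and $d(y)\geq\delta\sqrt n$.}
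\end{equation}
Thus, away from the boundary, the expected weight of the surviving walk is controlled by \eqref{Vn}. The part near the boundary is a small fraction of the expected weight at half the time, because even the free walk rarely ends there. In the other direction, the expected weight controls the last term of \eqref{Vn}, with a gain of a power of $n$. These two facts give a closed pair of inequalities.

\subsection{Estimates on one time scale.}

For $i\neq j$, the distribution function of $n^{-1/2}(S_j(n)-S_i(n))$ converges uniformly to that of a normal law whose density is below $\frac12$. Hence there is a sequence $\eta_n\to0$ such that
\begin{equation}\label{anti}
\P_x\big(|X_j(n)-X_i(n)|\leq\delta\sqrt n\big)\leq\delta+\eta_n,\qquad x\in\R^k,\ \delta>0,\ n\in\N.
\end{equation}
Put $\gamma=\frac12-\frac1\mu>0$.

\begin{lemma}\label{lem-scale}
For all $x\in W$, $n\in\N$ and $\delta\in(0,1]$,
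\begin{enumerate}
\item[(a)] $\E_x[\Delta_n(X(n))]\leq C\Delta_n(x)$,
\item[(b)] $\E_x[|\Delta(X(\tau))|;\tau\leq n]\leq Cn^{-\gamma}\Delta_n(x)$,
\item[(c)] $\E_x[\Delta_n(X(n));d(X(n))\leq\delta\sqrt n]\leq C(\delta+\eta_n)^{1/\mu}\Delta_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables $Z_i=1+n^{-1/2}\max_{m\leq n}|S_i(m)|$ are independent, and $\|Z_i\|_\mu\leq C$ by \eqref{MZ}. Since $Z_i+Z_j-1\leq Z_iZ_j$, we have
\begin{equation}\label{factor}
\sqrt n+|X_j(m)-X_i(m)|\leq\big(\sqrt n+|x_j-x_i|\big)Z_iZ_j,\qquad m\leq n.
\end{equation}
Multiplying over all pairs gives $\Delta_n(X(n))\leq\Delta_n(x)\prod_lZ_l^{k-1}$, and (a) follows from $\mu\geq k-1$.

Now fix $i<j$. Let $\Pi_{ij}$ be the maximum over $m\leq n$ of the product $\Delta_n(X(m))$ with the factor $(i,j)$ left out. By \eqref{factor},
$$
\Pi_{ij}\leq n^{-1/2}\Delta_n(x)\,(Z_iZ_j)^{k-2}\prod_{l\neq i,j}Z_l^{k-1}.
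$$
Let $\xi\geq0$ be any random variable that depends only on the walks $X_i$ and $X_j$. We use independence and apply H\"older's inequality to $\xi$ and $(Z_iZ_j)^{k-2}$. Since $(k-2)\frac\mu{\mu-1}\leq\mu$, this yields
\begin{equation}\label{omit}
\E_x[\xi\,\Pi_{ij}]\leq Cn^{-1/2}\,\|\xi\|_\mu\,\Delta_n(x).
\end{equation}

On $\{\tau\leq n\}$, some difference $X_j-X_i$ with $i<j$ passes from a positive to a nonpositive value at time $\tau$. Its modulus at that time is at most $\xi_{ij}=\max_{m\leq n}|Y_j(m)-Y_i(m)|$. Hence $|\Delta(X(\tau))|\leq\sum_{i<j}\xi_{ij}\Pi_{ij}$ on this event. Since $\E[\xi_{ij}^\mu]\leq Cn$, (b) follows from \eqref{omit}.

For (c), let $\xi_{ij}$ instead be the indicator of the event in \eqref{anti}. On this event the factor $(i,j)$ of $\Delta_n(X(n))$ is at most $2\sqrt n$. So the left side of (c) is at most $2\sqrt n\sum_{i<j}\E_x[\xi_{ij}\Pi_{ij}]$, and we apply \eqref{omit} and \eqref{anti}.
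\end{proof}

\subsection{Integrability of $\Delta(X(\tau))$.}

\begin{prop}[Tail bound and integrability]\label{prop-int}
There is $N_0\in\N$ such that, for all $x\in W$,
\begin{align}
\P_x(\tau>n)&\leq Cn^{-p/2}\Delta_1(x),&&n\in\N,\label{tail}\\
\E_x[|\Delta(X(\tau))|]&\leq CN^{-\gamma}\Delta_N(x),&&N\geq N_0.\label{exit}
\end{align}
In particular, Theorem~\ref{main}(i) holds.
\end{prop}

\begin{proof}
Put
$$
b_n=\E_x[\Delta_n(X(n));\tau>n],\qquad r_n=\E_x[|\Delta(X(\tau))|;\tau\leq n].
$$
Both are finite by Lemma~\ref{lem-scale}. The Markov property at time $n$ and Lemma~\ref{lem-scale}(b) give
\begin{equation}\label{rec-r}
r_{2n}\leq r_n+Cn^{-\gamma}b_n.
\end{equation}
Fix $\delta$ and $n_0$, independently of $x$, such that the factor $C(\delta+\eta_n)^{1/\mu}$ in Lemma~\ref{lem-scale}(c) is at most $2^{-1-p/2}$ for $n\geq n_0$. Using $\Delta_{2n}\leq2^{p/2}\Delta_n$ and \eqref{bulk}, we get
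$$
b_{2n}\leq CV_{2n}(x)+2^{p/2}\,\E_x\big[\Delta_n(X(2n));\,d(X(2n))\leq\delta\sqrt n,\ \tau>n\big].
$$
To the first term apply \eqref{Vn}. To the second apply the Markov property at time $n$ and Lemma~\ref{lem-scale}(c). The result is
\begin{equation}\label{rec-b}
b_{2n}\leq C\big(\Delta(x)+r_{2n}\big)+\tfrac12b_n,\qquad n\geq n_0.
\end{equation}

Let $N\geq n_0$ and $J\in\N$, and put $M=\max_{0\leq j\leq J}b_{2^jN}<\infty$. We sum \eqref{rec-r} over $n=N,2N,\dots,2^{J-1}N$ and bound $r_N$ by Lemma~\ref{lem-scale}(b). Since $\sum_j2^{-j\gamma}<\infty$, this gives
\begin{equation}\label{rsum}
r_{2^JN}\leq CN^{-\gamma}\big(\Delta_N(x)+M\big).
\end{equation}
Now insert this into \eqref{rec-b}, using that $r_n$ is nondecreasing, and bound $b_N$ by Lemma~\ref{lem-scale}(a). We obtain
$$
M\leq C\Delta_N(x)+\big(CN^{-\gamma}+\tfrac12\big)M,
$$
where $C$ does not depend on $x$, $N$ or $J$. Choose $N_0\geq n_0$ with $CN_0^{-\gamma}\leq\frac14$. Then $M\leq4C\Delta_N(x)$ for all $N\geq N_0$ and all $J$.

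Since $b_n\geq n^{p/2}\P_x(\tau>n)$, taking $N=N_0$ proves \eqref{tail} along $n=2^jN_0$. It extends to all $n$ because $\P_x(\tau>n)$ is nonincreasing and $\Delta_1\geq1$. In particular $\tau<\infty$ almost surely. Letting $J\to\infty$ in \eqref{rsum} proves \eqref{exit}.
\end{proof}

\section{Properties of $V$, and the limit theorems}\label{sec-prop}

By Proposition~\ref{prop-int} and \eqref{Vn}, $V$ is well defined and $V=\lim_nV_n\geq0$. By the Markov property,
\begin{equation}\label{VMarkov}
V(X(n))=\Delta(X(n))-\E_x[\Delta(X(\tau))\mid\Fcal_n]\qquad\text{on }\{\tau>n\}.
\end{equation}

\begin{lemma}[Growth, regularity and positivity]\label{lem-V}
Parts (ii) and (v) of Theorem~\ref{main} hold.
\end{lemma}

\begin{proof}
Apply \eqref{exit} at the point $\sqrt n\,y$ with $N=n\geq N_0$. This gives
$$
\big|n^{-p/2}V(\sqrt n\,y)-\Delta(y)\big|\leq Cn^{-\gamma}\Delta_1(y),\qquad y\in W,
$$
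and hence (v). With $N=N_0$, \eqref{exit} gives $V\leq C\Delta_1\leq C\Delta_n$, so $V(X(n))$ is integrable by Lemma~\ref{lem-scale}(a). By \eqref{VMarkov} and \eqref{Vn},
\begin{equation}\label{regular}
\E_x[V(X(n));\tau>n]=V_n(x)-\E_x[\Delta(X(\tau));\tau>n]=V(x),
\end{equation}
so $V$ is regular.

If $y\in W$ and $d(y)\geq\sqrt N$, then \eqref{exit} and \eqref{bulk} give $V(y)\geq(1-CN^{-\gamma})\Delta(y)$. Fix $N$ so large that this is positive. By \eqref{regular}, it remains to show that the walk can reach $\{d\geq\sqrt N\}$ without leaving $W$.

By the Centering Assumption there is $a>0$ such that a step is $\geq a$ with positive probability and $\leq0$ with positive probability. Let $1\leq i<k$. With positive probability, $i$ components of $Y(1)$ are $\leq0$ and the others are $\geq a$. By exchangeability, this remains true if we also require $Y_1(1)\leq\dots\leq Y_k(1)$. Such a step decreases no gap and increases the $i$-th gap by at least $a$. Taking $\lceil\sqrt N/a\rceil$ such steps for each $i$ brings the walk to $\{d\geq\sqrt N\}$ within $W$.
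\end{proof}

Fix $x\in W$ and define finite measures on $W$ by
$$
\nu_n(\dd y)=n^{p/2}\,\P_x\big(\tau>n,\ n^{-1/2}X(n)\in\dd y\big),\qquad\nu(\dd y)=c_kV(x)\Delta(y)\varphi(y)\,\dd y.
$$
We write $\Delta\nu_n$ for the measure with density $\Delta$ with respect to $\nu_n$, and similarly $\Delta\nu$.

\begin{prop}[Limit theorem for the surviving walk]\label{prop-limit}
We have $\Delta\nu_n\to\Delta\nu$ and $\nu_n\to\nu$ weakly on $W$. In particular, Theorem~\ref{main}(iv) holds.
\end{prop}

\begin{proof}
\emph{Step 1: smooth test functions.} Let $g$ be smooth with compact support in $W$. Its antisymmetric extension $G(y)=\sum_\sigma\sign(\sigma)g(y_\sigma)$ is smooth, has compact support and equals $g$ on $W$. For $0\leq l\leq n$ put
$$
G_{n,l}(z)=n^{p/2}\,\E\big[G\big(n^{-1/2}(z+S(n-l))\big)\big].
$$
Writing $\one_{\{\tau>n\}}=1-\one_{\{\tau\leq n\}}$ and using the strong Markov property at $\tau$, we get
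\begin{equation}\label{KM}
\int g\,\dd\nu_n=G_{n,0}(x)-\E_x\big[G_{n,\tau}(X(\tau));\tau\leq n\big].
\end{equation}
This is the generalised Karlin--McGregor formula of \cite{EK08}, integrated against $g$.

The function $G_{n,l}$ is smooth, and it is antisymmetric because the components of $S$ are exchangeable. Since $D$ has order $p$,
$$
DG_{n,l}(z)=\E\big[(DG)\big(n^{-1/2}(z+S(n-l))\big)\big].
$$
This is bounded by $\|DG\|_\infty$. For fixed $l$ and $z$ it converges to $I=\int_Wg\Delta\varphi\,\dd y$ as $n\to\infty$, by the central limit theorem and \eqref{Gauss}. Therefore \eqref{mean} and bounded convergence give
$$
|G_{n,l}(z)|\leq c_k\|DG\|_\infty|\Delta(z)|\qquad\text{and}\qquad\lim_{n\to\infty}G_{n,l}(z)=c_kI\Delta(z).
$$
As $\Delta(X(\tau))$ is integrable, dominated convergence in \eqref{KM} yields
$$
\lim_{n\to\infty}\int g\,\dd\nu_n=c_kI\big(\Delta(x)-\E_x[\Delta(X(\tau))]\big)=\int g\,\dd\nu.
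$$

\emph{Step 2: the weighted measures.} By Step 1, $\Delta\nu_n\to\Delta\nu$ vaguely on $W$. The mass of $\Delta\nu_n$ is $V_n(x)$, which tends to $V(x)$. The mass of $\Delta\nu$ is $V(x)$ by the last assertion of Proposition~\ref{prop-mean}. Hence the convergence is weak.

\emph{Step 3: removing the weight.} Let $f$ be bounded and continuous on $W$, and put $\chi_\delta=\min\{1,\delta^{-p}\Delta\}$ for $\delta>0$. Then $f\chi_\delta/\Delta$ is bounded and continuous on $W$, so $\int f\chi_\delta\,\dd\nu_n\to\int f\chi_\delta\,\dd\nu$ by Step 2. Moreover $\chi_\delta=1$ on $\{d>\delta\}$. The Markov property at time $m=\lfloor n/2\rfloor$, together with \eqref{anti} and \eqref{tail}, gives for $n\geq2$
$$
\nu_n(d\leq\delta)\leq n^{p/2}\,\P_x(\tau>m)\,p\,(2\delta+\eta_{n-m})\leq C\Delta_1(x)(\delta+\eta_{n-m}).
$$
Also $\nu(d\leq\delta)\to0$ as $\delta\downarrow0$. Letting first $n\to\infty$ and then $\delta\downarrow0$, we obtain $\int f\,\dd\nu_n\to\int f\,\dd\nu$.

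Since $\nu(W)=KV(x)>0$, both assertions of (iv) follow.
\end{proof}

\begin{lemma}[The conditioned process]\label{lem-cond}
Theorem~\ref{main}(iii) holds.
\end{lemma}

\begin{proof}
For $m>n$, the density of $\P_x(\,\cdot\mid\tau>m)$ on $\Fcal_n$ with respect to $\P_x$ is
$$
\one_{\{\tau>n\}}\frac{\P_{X(n)}(\tau>m-n)}{\P_x(\tau>m)}.
$$
By (iv), it converges pointwise to $\one_{\{\tau>n\}}V(X(n))/V(x)$ as $m\to\infty$. The limit has mean one by \eqref{regular}, so Scheff\'e's lemma applies.
\end{proof}

\begin{lemma}[The Hermite ensemble and Dyson's Brownian motions]\label{lem-Dyson}
Theorem~\ref{main}(vi) holds.
\end{lemma}

\begin{proof}
Let $f$ be bounded and continuous on $W$. By \eqref{VMarkov},
$$
V(x)\,\widehat\E_x\big[f(n^{-1/2}X(n))\big]=\int f\Delta\,\dd\nu_n-\E_x\big[f(n^{-1/2}X(n))\Delta(X(\tau));\tau>n\big].
$$
The last term tends to zero by (i). By Proposition~\ref{prop-limit}, the integral tends to $V(x)\,c_k\int_Wf\Delta^2\varphi\,\dd y$. This is the first assertion.

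For the second, it suffices to prove convergence on $[0,t]$ for each $t>0$. Put $B^{(n)}(s)=n^{-1/2}X(\lfloor ns\rfloor)$ for $s\in[0,t]$. The law of $B^{(n)}$ under $\widehat\P_{\sqrt n\,x}$ is obtained from its law under $\P_{\sqrt n\,x}$ by means of the density
$$
L_n=\one_{\{B^{(n)}([0,t])\subset W\}}\,\frac{V(\sqrt n\,B^{(n)}(t))}{V(\sqrt n\,x)}.
$$
By the theorems of Donsker and Skorokhod, we may realise the untransformed processes $B^{(n)}$ on one probability space so that they converge almost surely, uniformly on $[0,t]$, to a Brownian motion $B$ started at $x$. Put $L=\one_{\{T>t\}}\Delta(B(t))/\Delta(x)$.

On $\{T>t\}$, the compact set $B([0,t])$ has positive distance from $\partial W$. So the indicator in $L_n$ is eventually one, and $L_n\to L$ by (v). On the complement, $L=0\leq L_n$. Since $L_n$ and $L$ have mean one, Scheff\'e's lemma gives $\E|L_n-L|\to0$. Hence $\E[F(B^{(n)})L_n]\to\E[F(B)L]$ for every bounded continuous function $F$ of the path. The limit is the expectation of $F$ for Dyson's Brownian motions started at $x$.
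\end{proof}

\end{document}
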